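\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{Assumption}[theo]{Assumption}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\def\R{\mathbb R}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}

\title{Uniqueness for stochastic porous media equations\\ starting from a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Summary.} We prove pathwise uniqueness of nonnegative distributional
solutions to the porous media equation with linear multiplicative noise.
The dimension is arbitrary, the nonlinearity is any nondecreasing function,
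possibly discontinuous, and the initial condition is any Radon measure.
Locally, the solutions need only the integrability which gives a meaning to
the equation. Globally, we only exclude an inflow from infinity or from the
boundary; for fast diffusions on $\R^d$ no condition is needed.
For power-like nonlinearities we also prove existence from every finite
measure, and so obtain a unique stochastic fundamental solution.

\medskip
{\bf 2020 AMS-classification}: 35R60; 60H15; 35K65; 35A02.

\section{Introduction}

Let $T>0$, $d\ge1$, and let $W=(W^i)_{i\ge1}$ be independent Brownian motions
relative to a complete, right-continuous filtration $(\cF_t)_{t\ge0}$.
With the convention $W^0_t=t$, our noise is
$$\mu_t(x)=\sum_{i\ge0}e^i(x)W^i_t,\qquad x\in\R^d .$$
The next two assumptions are always in force. We write $B_R=\{|x|<R\}$.

\begin{Assumption}\label{Anoise}
$\sum_{i\ge0}\|e^i\|^2_{C^3(\bar B_R)}<\infty$ for every $R$, and
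$c_0:=\sup(e^0)^+<\infty$.
\end{Assumption}

\begin{Assumption}\label{Apsi}
$\psi:[0,\infty)\to[0,\infty)$ is nondecreasing. Its jumps are filled in:
$b\in\psi(r)$ means $\psi(r-)\le b\le\psi(r+)$, where $\psi(0-)=0$.
\end{Assumption}

Given an open set $\cO\subset\R^d$ and a nonnegative Radon measure $\nu$ on
$\cO$, we study the It\^o equation
\begin{equation}\label{PME}
dX=\Delta\psi(X)\,dt+X\,d\mu\quad\text{in }(0,T]\times\cO,\qquad X_0=\nu,
\end{equation}
in the sense of distributions, see Definition \ref{Dsol}. We ask whether
\eqref{PME} determines its nonnegative solutions when nothing is known about
their regularity. This is the natural question for the nonlinear diffusions
which represent \eqref{PME}, see \cite{BlRR,BRR2}: their (weighted) marginal
laws are nonnegative solutions, and a particle may well start from a point.

For $\mu=0$ the question is classical. Brezis and Crandall \cite{BC} treated
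bounded solutions. Pierre \cite{Pi} proved uniqueness from a finite measure,
for locally Lipschitz $\psi$ and integrable nonnegative solutions which are
bounded away from $t=0$. For $\psi(r)=r^m$ with $m>1$, Dahlberg and Kenig
\cite{DK1,DK2} removed the assumptions of growth and boundedness. For $m<1$,
Herrero and Pierre \cite{HP} treated locally integrable data, assuming
$\partial_tX\in L^1_{\rm loc}$.

In the presence of noise, the variational theory \cite{BDR,BRR1} needs
$\nu\in H^{-1}$ and solutions of finite energy. The $L^1$ theories
\cite{Ge,GH,DGG} need an initial function, and their uniqueness statements
concern limit, kinetic or entropy solutions, or bounded ones. The result
closest to our question is due to R\"ockner and Russo \cite{RR}. They prove
uniqueness of distributional solutions belonging a.s.\ to
$L^2([0,T]\times\R)$, for $d=1$ and Lipschitz $\psi$. A Dirac mass in
dimension $d\ge2$ is neither in $H^{-1}$ nor in $L^1$, and we know of no
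stochastic counterpart of the theorems of Pierre and Dahlberg--Kenig.

Theorem \ref{Tmain} provides one, for every $d$, $\psi$ and $\nu$. On $\R^d$
it states that \eqref{PME} has at most one nonnegative solution such that
$$R^{-d}\int_0^T\!\!\int_{B_R}\psi(X)\,dx\,dt\longrightarrow0
\quad\text{in probability, as }R\to\infty .$$
This holds for instance if $\psi(X)$ is a.s.\ integrable. The condition cannot
be dropped in general, but it is superfluous for $\psi(r)=r^m$ with $m<1$.
The theorem also covers the Dirichlet problem, and the discontinuous
nonlinearities of self-organized criticality are allowed. Two limitations
should be noted. The result of \cite{RR} is not a special case, since it
allows signed solutions and Lipschitz $e^i$. For $m>1$ we keep a condition at
infinity, which \cite{DK1} does not need when $\mu=0$.

Pierre compares the potential of one solution with that of a time translate of
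another. He uses three facts: potentials decrease in time, their order is
preserved, and the equation is autonomous. Pathwise, the noise destroys all
three. We show that the first two survive up to errors which are slightly less
singular than the potential of $\nu$, and we construct a gauge of capacity
type in which such errors propagate stably. The third fact is used in law.
To reach solutions which are merely integrable, we compare them with an
implicit scheme through a functional lying between the $L^1$ norm and the
$H^{-1}$ energy used in \cite{RR}.

Section \ref{S2} introduces the scheme. Section \ref{S3} contains the estimates
for potentials and Section \ref{S4} the comparison with distributional
solutions. Uniqueness is proved in Section \ref{S5} and existence in
Section \ref{S6}.

\section{Preliminaries}\label{S2}

The integral of $\varphi$ against a measure or a function $z$ is denoted by
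$\la z,\varphi\ra$, and $\phi_\delta$ is a standard mollifier.

\begin{defi}\label{Dsol}
A {\bf solution} of \eqref{PME} is a pair $(X,v)$ with the following properties.
\begin{itemize}
\item $X$ is an adapted process of nonnegative Radon measures on $\cO$, with
vaguely continuous paths.
\item The flux $v\ge0$ is progressively measurable and belongs a.s.\ to
$L^1([0,T]\times K)$ for each compact $K\subset\cO$.
\item For $dt\otimes P$-almost every time and sample point, $X_t$ has a
density, and $v_t\in\psi(X_t)$ a.e.\ in $\cO$.
\item For $\varphi\in C_c^\infty(\cO)$ and $t\le T$, almost surely,
$$\la X_t,\varphi\ra=\la\nu,\varphi\ra+\int_0^t\la v_r,\Delta\varphi\ra\,dr
+\sum_{i\ge0}\int_0^t\la X_r,e^i\varphi\ra\,dW^i_r .$$
\end{itemize}
A time $s>0$ is {\bf good} if $X_s$ has a density a.s. Almost every time is good.
\end{defi}

We fix a bounded open set $D$ with smooth boundary, and a ball $D'$ containing
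all points within distance $2\,{\rm diam}\,D$ of $D$. Their Dirichlet Green
operators $(-\Delta)^{-1}$ are $G$ and $G'$. We write $\|\cdot\|_\ell$ for the
norm of $L^\ell(D)$, $\|z\|_{-1}^2=\la z,Gz\ra$, and $\|\cdot\|_{C^2}$ for the
norm of $C^2(\bar D')$. Constants $C$ may depend on $D$, $T$ and the $e^i$.

\paragraph{The noise.}
By the embedding $W^{3,\ell}\subset C^2$ for $\ell>d$, the paths of $\mu$ are
continuous in $C^2(\bar B_R)$ for every $R$. Put
$$\cE_t=\exp\Big(\mu_t-\frac t2\sum_{i\ge1}(e^i)^2\Big),\qquad
\eta_{s,t}=\sup_{s\le r\le r'\le t}\|\cE_{r'}/\cE_r-1\|_{C^2},\qquad
\eta_t=\eta_{0,t}.$$
For $\tau\le T$ the field $\xi=\cE_{t+\tau}/\cE_t-1$ is independent of $\cF_t$.
By Fernique's theorem,
\begin{equation}\label{xi}
1+\xi>0,\qquad E\xi=\exp(\tau e^0)-1,\qquad
E\|\xi\|_{C^2}^\ell\le C_\ell\,\tau^{\ell/2}.
\end{equation}
Since $\|\xi z\|_{-1}\le C\|\xi\|_{C^2}\|z\|_{-1}$, every deterministic $z$ satisfies
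\begin{equation}\label{mult}
\begin{gathered}
E\|(1+\xi)z\|_1\le e^{c_0\tau}\|z\|_1,\qquad
E\|(1+\xi)z\|_\ell^\ell\le e^{C_\ell\tau}\|z\|_\ell^\ell,\\
E\|(1+\xi)z\|_{-1}^2\le e^{C\tau}\|z\|_{-1}^2 .
\end{gathered}
\end{equation}
We use the rescaling of \cite{BR}. Almost surely, for all $t$ and
$\varphi\in C_c^\infty(\cO)$, a solution satisfies
\begin{equation}\label{resc}
\la X_t,\cE_t^{-1}\varphi\ra=\la\nu,\varphi\ra
+\int_0^t\la v_r,\Delta(\cE_r^{-1}\varphi)\ra\,dr .
\end{equation}
To see this, apply It\^o's product rule to $\cE^{-1}_t(x)(X_t*\phi_\delta)(x)$,
integrate against $\varphi$ and let $\delta\to0$. The extra terms involve
$(e^iX)*\phi_\delta-e^i(X*\phi_\delta)$. The local $L^1$ norm of this
commutator is a.s.\ $O(\delta)$ times a local Lipschitz constant of $e^i$,
uniformly in $i$ and in time, so these terms disappear.

\paragraph{Potentials.}
Let $\cK f(x)=\int_D|x-y|^{1-d}f(y)\,dy$. Let $\cH=H^1_0(D')$, with norm
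$|h|_\cH=\|\nabla h\|_{L^2(D')}$. If $\omega>0$ is superharmonic in $D'$, then on $D$
\begin{equation}\label{K}
\cK\omega\le C\omega,\qquad\text{and}\qquad
\cK\omega\le C(1+\|\omega\|_1)\,\omega^{1-1/d}\quad\text{if }\omega\ge1 .
\end{equation}
Both bounds follow from the mean value inequality; for the second, which is of
Hedberg's type, split the integral at $|x-y|=\omega(x)^{-1/d}$. We also recall
that $\log\omega\in H^1_{\rm loc}(D')$ and
\begin{equation}\label{hardy}
\int_{D'}h^2|\nabla\log\omega|^2\le4|h|_\cH^2,\qquad h\in C_c^\infty(D').
\end{equation}
Let $\cR$ be the orthogonal projection of $\cH$ onto the closed convex cone of
superharmonic functions. The polar cone is $\{h\le0\}$, so
\begin{equation}\label{R}
\cR h\ge h,\qquad\cR h\ge0,\qquad|\cR h|_\cH\le|h|_\cH .
\end{equation}
Finally, for $p\in H^2\cap H^1_0(D)$ and $\xi\in C^2$ we have
\begin{equation}\label{comm}
G(-\xi\Delta p)=\xi p+\Pi_\xi p,\qquad
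\Pi_\xi p:=G\big(2\,{\rm div}(p\nabla\xi)-p\Delta\xi\big).
\end{equation}
The Green function and its gradient are $O(|x-y|^{1-d})$, see \cite{GW}. Hence
\begin{equation}\label{comm2}
|\Pi_\xi p|\le C\|\xi\|_{C^2}\,\cK|p| .
\end{equation}

\paragraph{The scheme.}
For $\tau>0$ and $0\le f\in L^1(D)$ there is a unique pair of nonnegative
functions $Y\in L^1(D)$, $u\in W^{1,1}_0(D)$ with $Y-\tau\Delta u=f$ and
$u\in\psi(Y)$, see \cite{BS}. The map $J_\tau:f\mapsto Y$ preserves order, is a
contraction of $L^1(D)$, and satisfies $\|J_\tau f\|_\ell\le\|f\|_\ell$ for
$1\le\ell\le\infty$. If $f\in L^2$, then $u\in H^2$.

Let $s<t$, $\tau=(t-s)/n$, $t_k=s+k\tau$ and $\xi_k=\cE_{t_{k+1}}/\cE_{t_k}-1$.
For an $\cF_s$-measurable $y$ with values in $L^1_+(D)$, we put $Y_0=y$ and
\begin{equation}\label{scheme}
Y_{k+1}-\tau\Delta u_{k+1}=(1+\xi_k)Y_k,\qquad u_{k+1}\in\psi(Y_{k+1}).
\end{equation}
The scheme {\bf truncated at level $M$} is given by $\bar Y_0=y$ and
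$$\bar Y_{k+1}=J_\tau\big((1+\xi_k)\bar Y_k-\kappa_k\big),\qquad
\kappa_k=\big((1+\xi_k)\bar Y_k-M\big)^+ .$$
Its flux is denoted by $\bar u_{k+1}$. From \eqref{mult} and the inequality
$(g\wedge M)^2\le g^2-2M(g-M)^+$ we get a bound for $\kappa_k$, and then the
contraction property gives one for $Y_n-\bar Y_n$:
\begin{equation}\label{trunc}
\sum_{k<n}E\|\kappa_k\|_1+E\|Y_n-\bar Y_n\|_1\le\frac CM\,E\|y\|_2^2 .
\end{equation}

\begin{prop}\label{Pflow}
There is an $\cF_t$-measurable $S_{s,t}y$ with values in $L^1_+(D)$ such that
$GY_n\to GS_{s,t}y$ in $L^1(D)$, in probability, as $n\to\infty$. Moreover:
\begin{enumerate}[i)]
\item $S_{s,t}$ preserves order, $S_{s,t}0=0$, and
$$E\big(\|S_{s,t}y-S_{s,t}y'\|_1\,|\,\cF_s\big)\le e^{c_0(t-s)}\|y-y'\|_1.$$
\item $S_{r,t}S_{s,r}=S_{s,t}$, and $t\mapsto GS_{s,t}y\in L^1(D)$ is continuous
in probability.
\item $S_{s,s+t}y=\Phi_t(y,\theta_sW)$ for a Borel map $\Phi_t$, where
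$\theta_sW=W_{s+\cdot}-W_s$.
\item Suppose that $\psi$ has polynomial growth and that
$y,y'\in L^\ell(\Omega\times D)$ for all $\ell<\infty$. Then $Y_t=S_{s,t}y$
solves $dY=\Delta u\,dt+Y\,d\mu$, with the Dirichlet Laplacian and a square
integrable $u\in\psi(Y)$. In addition
$E\|S_{s,t}y-S_{s,t}y'\|_{-1}^2\le CE\|y-y'\|_{-1}^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $s=0$. We begin with the situation of iv), where the usual monotonicity
argument applies; compare \cite{GM}. By \eqref{mult}, the step functions
$Y^\tau,u^\tau$ built from \eqref{scheme} are bounded in
$L^2(\Omega\times[0,t]\times D)$. Let $Y,u$ be weak limits along a subsequence;
they are adapted. In the identity
$Y_n=y+\tau\sum\Delta u_k+\sum\xi_kY_k$ we may replace $\xi_k$ by the increment
of $\mu$, since the difference has mean and second moment $O(\tau^2)$. Therefore
$dY=\Delta u\,dt+Y\,d\mu$, and $Y_n\to Y_t$ weakly.

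Let $j(r)=\int_0^r\psi$ and let $j^*$ be its convex conjugate. Choose $C$ so that
the quadratic form
$Q(z)=C\|z\|_{-1}^2-2\la e^0z,Gz\ra-\sum_{i\ge1}\|e^iz\|_{-1}^2$ is nonnegative.
By It\^o's formula \cite[Theorem 4.2.5]{LR}, $Y$ is continuous in $H^{-1}$ and
$$e^{-Ct}E\|Y_t\|_{-1}^2+E\int_0^te^{-Cr}\big(Q(Y)+2\la Y,u\ra\big)dr
=E\|y\|_{-1}^2 .$$
On the other hand, pairing \eqref{scheme} with $GY_{k+1}$ gives
$$e^{-Ct}E\|Y_n\|_{-1}^2+E\int_0^te^{-Cr}\Big(Q(Y^\tau)
+2\int_D\big(j(Y^\tau)+j^*(u^\tau)\big)\Big)dr\le E\|y\|_{-1}^2+o(1).$$
Each term on the left is weakly lower semicontinuous, and $j(Y)+j^*(u)\ge Yu$.
Thus equality holds in this last inequality, that is $u\in\psi(Y)$, and
$Y_n\to Y_t$ strongly in $L^2(\Omega;H^{-1})$. It\^o's formula for a difference
of two such solutions gives the estimate in iv). So the limit is unique, the
whole sequence converges, and ii) holds. The scheme satisfies i), and the limit
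inherits it.

In general, replace $y$ by $y\wedge M'$ and $\psi$ by $\psi\wedge\psi(M+)$. The
second replacement does not affect the scheme truncated at level $M$. By
\eqref{trunc}, the change in $Y_n$ is small in $L^1(D)$, in probability and
uniformly in $n$ and $t$, when $M'$ and then $M$ are large. The corresponding
limits are therefore Cauchy in the same sense. This yields the convergence, i)
and ii). Finally iii) holds because $Y_n$ is a Borel function of $(y,\theta_sW)$.
\end{proof}

The next lemma replaces the monotonicity of potentials in time.

\begin{lemma}\label{Lupper}
There is $\eta_*>0$ with the following property. If $Gy\le\omega$, where
$\omega>0$ is superharmonic in $D'$, then on the event $\{\eta_{s,t}\le\eta_*\}$
$$GS_{s,t}y\le(1+\eta_{s,t})\,Gy+C\eta_{s,t}\,\cK\omega .$$
For bounded $y$ the same bound holds for $GY_k$, with $t_k$ in place of $t$.
\end{lemma}

\begin{proof}
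By approximation it suffices to prove the second assertion. With
$m_j=\cE_{t_k}/\cE_{t_j}$ we have $Y_k=m_0y+\tau\sum_{j=1}^km_j\Delta u_j$. Put
$V=\tau\sum_{j=1}^ku_j$ and $\eta=\eta_{s,t_k}$. Since $\Pi_{m_j}=\Pi_{m_j-1}$,
\eqref{comm} and \eqref{comm2} give
$$GY_k+(1-\eta)V\le(1+\eta)Gy+C\eta\,\cK V .$$
The number $b=\sup_DV/\omega$ is finite, and \eqref{K} shows that
$(1-\eta)b\le1+\eta+C\eta b$. Hence $b\le2$ if $\eta$ is small.
\end{proof}

\section{On the stability of potentials}\label{S3}

We fix an even integer $q\ge d+2$, put $\sigma=1-1/q$, and fix a function
$\rho\ge1$ which is superharmonic in $D'$. For $p\in L^1(D)$ let
$$N(p)=\inf\big\{|H|_\cH:\ 0\le H\in\cH,\ \ p\le H^{1/q}\rho^\sigma
\text{ a.e.\ in }D\big\}\in[0,\infty].$$
By Rellich's theorem, $N$ is lower semicontinuous on $L^1(D)$. In this section,
constants may also depend on $\rho$.

\begin{theo}\label{Tpot}
Let $y,y'\in L^1_+(D)$ be deterministic, $t\le T$, and
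$p_t=G(S_{0,t}y-S_{0,t}y')$.
\begin{enumerate}[i)]
\item $E\|p_t\|_1\le C\big(N(p_0)+N(-p_0)\big)^{1/q}$.
\item For each $a>0$ there are $\beta_a\in(0,1]$ and $C_a$ such that, if $y,y'$
are bounded, $Gy,Gy'\le2\rho$ and $p_0\le2\beta_a\rho^\sigma$, then
$$P\big(N(p_t)>a\big)\le C_at+P(\eta_t>\eta_*).$$
\end{enumerate}
\end{theo}

\begin{rem}
As in \cite{RR}, the difference $z$ of two solutions is treated as a solution of
a degenerate linear Fokker--Planck equation, $dz=\Delta w\,dt+z\,d\mu$ with
$zw\ge0$. The constants therefore do not depend on $\psi$. Item i) is a stability
estimate which does not require $z$ to be small in $L^1$ or in $H^{-1}$. Item ii)
says that the order of potentials is almost preserved for a short time.
\end{rem}

If $0\ne H\in\cH$ is superharmonic, then $H^{1/q}\rho^\sigma$ is positive and
superharmonic in $D'$, being a concave increasing function of $(H,\rho)$. We
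first carry such a majorant through one step of the scheme.

\begin{lemma}\label{Lstep}
Let $z\in L^\infty(D)$ and $p=Gz$. Let $0\ne H\in\cH$ be superharmonic and
$\omega=H^{1/q}\rho^\sigma$. Suppose that, on $D$,
\begin{equation}\label{hyp}
p\le\omega,\qquad\cK|p|\le L\omega,\qquad\|p/\omega\|_q\le L .
\end{equation}
With $\xi$ as in \eqref{xi}, and $\Pi_\xi p$ extended by zero outside $D$, put
$$A=H\big((1+\xi+\Pi_\xi p/\omega)^q-1\big).$$
\begin{enumerate}[a)]
\item $|EA|_\cH\le C_L\tau|H|_\cH$ and $E|A|^2_\cH\le C_L\tau|H|_\cH^2$.
\item Let $z'\in L^\infty(D)$ and $w\in H^1_0(D)$ satisfy
$z'-\tau\Delta w=(1+\xi)z$ and $z'w\ge0$. If $H'\in\cH$ is superharmonic and
$H'\ge H+A$, then $H'\neq0$ and $Gz'\le H'^{\,1/q}\rho^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Write $\pi=\Pi_\xi p$. We claim that multiplication by $\pi/\omega$ has norm at
most $C_L\|\xi\|_{C^2}$ on $\cH$. By linearity we may assume $\|\xi\|_{C^2}\le1$,
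so that $|\pi|\le CL\omega$. Take $h\in C_c^\infty(D')$ and put
$g=h/\omega\in H^1\cap L^\infty(D)$. We have
$\pi\nabla g=(\pi/\omega)(\nabla h-h\nabla\log\omega)$ and
$\|pg\|_2\le L\|h\|_{2q/(q-2)}$. So \eqref{hardy} and Sobolev's inequality give
$$\|\pi\nabla g\|_2+\|\pi g\|_2+\|pg\|_2\le C_L|h|_\cH .$$
Testing the equation $-\Delta\pi=2\,{\rm div}(p\nabla\xi)-p\Delta\xi$ with
$\pi g^2$, we obtain
$$\|\nabla(\pi g)\|_2^2=\|\pi\nabla g\|_2^2
-2\int_Dpg\,\nabla\xi\cdot\big(\nabla(\pi g)+\pi\nabla g\big)
-\int_D(pg)(\pi g)\Delta\xi .$$
Hence $|\pi g|_\cH\le C_L|h|_\cH$, which is the claim.

Thus $\xi\mapsto m=\xi+\Pi_\xi p/\omega$ is a bounded linear map from $C^2$ to the
algebra of bounded operators on $\cH$. By \eqref{xi}, in operator norm,
$\|Em\|\le C_L\tau$ and $E\|m\|^\ell\le C_L\tau$ for $2\le\ell\le2q$. The binomial
formula now gives a).

b) Outside $D$ we have $H+A=H(1+\xi)^q>0$, so $H'\ne0$. Put
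$\omega'=H'^{\,1/q}\rho^\sigma$ and $p'=Gz'$. By \eqref{comm}, and because $q$ is even,
$$p'+\tau w=(1+\xi)p+\pi\le(1+m)\omega\le(H+A)^{1/q}\rho^\sigma\le\omega' .$$
On $\{p'>\omega'\}$ we thus have $w<0$, and so $z'\le0$. Truncating $\omega'$ at a
level above $\sup p'$, we may assume that $\omega'\in H^1(D)$. Then
$f=(p'-\omega')^+\in H^1_0(D)$ satisfies
$\|\nabla f\|_2^2=\la z',f\ra-\int\nabla\omega'\cdot\nabla f\le0$, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tpot}]
Let $p^k=G(Y_k-Y_k')$, where $Y_k,Y_k'$ are the schemes starting from $y,y'$. By
lower semicontinuity it is enough to prove the estimates for $p^n$, uniformly in
$n$. Lemma \ref{Lstep} will be applied conditionally on $\cF_{t_k}$; its condition
$z'w\ge0$ is the monotonicity of $\psi$.

i) We may assume that $N(\pm p_0)<\infty$. By \eqref{R}, there are nonzero
superharmonic $h^\pm_0\in\cH$, with norms arbitrarily close to $N(\pm p_0)$, such
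that $\pm p_0\le(h_0^\pm)^{1/q}\rho^\sigma$. These inequalities persist if the
Dirichlet heat semigroup of $D$ is applied to $y$ and $y'$. By Proposition
\ref{Pflow} i), we may therefore assume that $y,y'$ are bounded.

We construct adapted superharmonic $h_k^\pm\in\cH$, not both zero, such that
\begin{equation}\label{ind}
\pm p^k\le\omega_k^\pm:=(H_k^\pm)^{1/q}\rho^\sigma,\qquad\text{where }
H_k^\pm=2h_k^\pm+h_k^\mp .
\end{equation}
This holds for $k=0$; assume that it holds for some $k$. Since
$H_k^\mp\le2H_k^\pm$, we have $|p^k|\le2\omega_k^\pm$. By \eqref{K}, the pairs
$(\pm p^k,H_k^\pm)$ satisfy \eqref{hyp} with a constant $L$ depending only on $D$.
Let $A_k^\pm$ be the corresponding increments and set
$$h_{k+1}^\pm=\cR\Big(h_k^\pm+\tfrac13\big(2A_k^\pm-A_k^\mp\big)\Big).$$
Then $H_{k+1}^\pm\ge H_k^\pm+A_k^\pm$, and Lemma \ref{Lstep} b) gives \eqref{ind}
for $k+1$. By Lemma \ref{Lstep} a) and \eqref{R}, the quantity
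$E(|h_k^+|_\cH^2+|h_k^-|_\cH^2)$ grows at most by a factor $1+C\tau$ at each step.
Finally, H\"older's inequality gives
$\|p^n\|_1\le2\|H_n^+\|_1^{1/q}\|\rho\|_1^\sigma$, and i) follows.

ii) Fix a superharmonic $h_*\in\cH$ with $|h_*|_\cH=a/2$, and let
$2\beta_a=1\wedge\inf_Dh_*^{1/q}$. We construct adapted superharmonic
$h_k\in\cH$, with $h_0=0$, such that
$$p^k\le\omega_k:=(h_*+h_k)^{1/q}\rho^\sigma
\qquad\text{on }\{\eta_{t_k}\le\eta_*\}.$$
On this event $|p^k|\le C\rho$ by Lemma \ref{Lupper}, while
$\omega_k\ge2\beta_a\rho^\sigma$. By \eqref{K},
$$\cK|p^k|\le C\rho^{1-1/d}\le C_a\omega_k,\qquad
\|p^k/\omega_k\|_q\le C_a\|\rho\|_1^{1/q}.$$
So Lemma \ref{Lstep} applies with $H=h_*+h_k$, and gives an increment $A_k$. We put
$h_{k+1}=\cR(h_k+A_k)$ on $\{\eta_{t_k}\le\eta_*\}$, and $h_{k+1}=h_k$ otherwise.
This closes the induction, and
$$E|h_{k+1}|_\cH^2\le(1+C_a\tau)E|h_k|_\cH^2+C_a\tau .$$
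Hence $E|h_n|_\cH^2\le C_at$. Since $N(p^n)\le a/2+|h_n|_\cH$ on
$\{\eta_t\le\eta_*\}$, Chebyshev's inequality concludes the proof.
\end{proof}

\section{Comparison with a distributional solution}\label{S4}

Suppose that $\bar D\subset\cO$. Measures on $\cO$ will be restricted to $D$
without change of notation.

\begin{theo}\label{Tcomp}
Let $(X,v)$ be a solution of \eqref{PME}, $s$ a good time and $s<t\le T$. Then
$S_{s,t}X_s\le X_t$ a.s. Moreover, for $0\le\zeta\in C_c^\infty(D)$ and
$\lambda,\beta>0$,
\begin{equation}\label{comp}
P\big(\la X_t-S_{s,t}X_s,\zeta\ra>\lambda\big)\le e^{c_0T}\frac\beta\lambda
+P\Big(\int_0^t\la v_r,(\Delta\zeta)^+\ra\,dr\ge\beta\Big).
\end{equation}
\end{theo}

\begin{rem}
The product $Xv$ need not be integrable, so no energy identity is available for
$X$. Instead we use the following variant of the Fitzpatrick function of $\psi$:
$$\Theta_M(a,b)=\max\big\{\big((a-a')(b-b')\big)^-:\ 0\le a'\le M,\
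b'\in\psi(a')\big\},\qquad a,b\ge0 .$$
It is continuous and vanishes when $b\in\psi(a)$. Because $a$ and $b$ are
nonnegative, it has linear growth: $\Theta_M(a,b)\le\psi(M+)\,a+Mb$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Tcomp}]
Let $\Lambda(z)=\la z^+,\zeta\ra+\la z^-,1\ra$ for a finite signed measure $z$ on
$D$. We prove \eqref{comp} with $\Lambda(X_t-S_{s,t}X_s)$ in place of
$\la X_t-S_{s,t}X_s,\zeta\ra$. This is stronger, and with $\zeta=0$ and
$\beta\to0$ it also gives the first assertion.

{\it Step 1: the functional.} For $\eps>0$ and $z\in L^\infty(D)$ let
$$F_\eps(z)=\max\Big\{\la z,f\ra-\frac\eps2\|\nabla f\|_2^2:\
f\in H^1_0(D),\ -1\le f\le\zeta\Big\}.$$
Then $0\le F_\eps\le\Lambda$. This is a double obstacle problem, and its solution
$f$ belongs to $H^2(D)$, see \cite[Chapter 1]{Fr}. Almost everywhere, the function
$g=z+\eps\Delta f$ is zero on $\{-1<f<\zeta\}$, nonnegative on $\{f=\zeta\}$ and
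nonpositive on $\{f=-1\}$. Consequently
$$F_\eps(z)=\Lambda(g)+\frac1{2\eps}\|z-g\|_{-1}^2 .$$
For any other $g\in L^2(D)$, the right-hand side is an upper bound for $F_\eps(z)$.
Apply this bound to the pair $(1+\xi)z$, $(1+\xi)g$. By \eqref{xi} and \eqref{mult},
there is $C_1\geq0$ such that
\begin{equation}\label{F1}
E\,F_{\eps\exp(C_1\tau)}\big((1+\xi)z\big)\le e^{c_0\tau}F_\eps(z).
\end{equation}
Next, if $w\in H^2(D)$ has a nonnegative trace, then
\begin{equation}\label{F2}
\la\Delta w,f\ra\le\la w,\Delta f\ra
\le\frac1\eps\int_D(zw)^-+\la w^+,(\Delta\zeta)^+\ra .
\end{equation}
Indeed $f\le0$ near $\partial D$, so its outer normal derivative is nonnegative,
which gives the first inequality. For the second, $\Delta f$ equals $-z/\eps$,
$0$ and $\Delta\zeta$ a.e.\ on $\{-1<f<\zeta\}$, $\{f=-1\}$ and $\{f=\zeta\}$
respectively. On the last set we also have $-\Delta\zeta\le z/\eps$.

{\it Step 2: regularization.} On $D$, for small $\delta$, let
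$$X^\delta=\cE\,\big((\cE^{-1}X)*\phi_\delta\big),\qquad
v^\delta=\cE\,\big((\cE^{-1}v)*\phi_\delta\big).$$
The operator $w\mapsto\cE^{-1}\Delta(\cE w)$ has the form
$\Delta w+{\rm div}(bw)+cw$, where $b$, $\nabla b$ and $c$ are a.s.\ continuous in
$(t,x)$. By \eqref{resc} and the commutator lemma \cite[Lemma II.1]{DL},
$$\partial_t(\cE^{-1}X^\delta)=\cE^{-1}\Delta v^\delta+r^\delta,\qquad
r^\delta\to0\ \text{ in }L^1([0,T]\times D)\ \text{ a.s.}$$
Let $v_k^\delta$ be the average of $v^\delta$ over $[t_k,t_{k+1}]$. Integration in
time gives
$$X^\delta_{t_{k+1}}-\tau\Delta v_k^\delta=(1+\xi_k)X^\delta_{t_k}+r_k,\qquad
r_k=\int_{t_k}^{t_{k+1}}\!\Big[\Big(\frac{\cE_{t_{k+1}}}{\cE}-1\Big)\Delta v^\delta
+\cE_{t_{k+1}}r^\delta\Big].$$
In particular $\lim_{\delta\to0}\limsup_{n\to\infty}\sum_k\|r_k\|_1=0$ a.s.

{\it Step 3: a supermartingale inequality.} Start the scheme truncated at level
$M$ from $y=X_s\wedge M'$. Put
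$$z_k=X^\delta_{t_k}-\bar Y_k,\qquad w_{k+1}=v_k^\delta-\bar u_{k+1},\qquad
\eps_k=\eps e^{-C_1(t-t_k)} .$$
Then $z_{k+1}=(1+\xi_k)z_k+\tau\Delta w_{k+1}+r_k+\kappa_k$. We test this identity
with the maximizer for $F_{\eps_{k+1}}(z_{k+1})$ and use \eqref{F2}. This gives
$$F_{\eps_{k+1}}(z_{k+1})\le F_{\eps_{k+1}}\big((1+\xi_k)z_k\big)+a_{k+1},$$
where
$$a_{k+1}=\tau\la v_k^\delta,(\Delta\zeta)^+\ra
+\frac\tau{\eps_{k+1}}\int_D\Theta_M(X^\delta_{t_{k+1}},v_k^\delta)
+(1+\|\zeta\|_\infty)(\|r_k\|_1+\|\kappa_k\|_1).$$
Let $a_0=\Lambda(z_0)$ and $\Omega_k=\{a_0+\dots+a_k\le\beta\}\in\cF_{t_k}$.
By \eqref{F1},
$$E\big(1_{\Omega_{k+1}}F_{\eps_{k+1}}(z_{k+1})\big)
\le e^{c_0\tau}E\big(1_{\Omega_k}F_{\eps_k}(z_k)\big)
+E(1_{\Omega_{k+1}}a_{k+1}).$$
Since $\sum_k1_{\Omega_k}a_k\le\beta$, we obtain, as in Lenglart's inequality,
\begin{equation}\label{leng}
P\big(F_\eps(z_n)>\lambda\big)\le e^{c_0T}\beta/\lambda+P(a_0+\dots+a_n>\beta).
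\end{equation}

{\it Step 4: passage to the limit.} Keep $\eps$ fixed and let $n\to\infty$,
$\delta\to0$, $M\to\infty$, $M'\to\infty$, in this order. In the first two limits,
the step functions $(X^\delta_{t_{k+1}},v_k^\delta)$ converge a.s.\ to $(X,v)$ in
$L^1([s,t]\times D)$. As $\Theta_M$ is continuous with linear growth and
$\Theta_M(X,v)=0$, the terms containing $\Theta_M$ disappear. Together with
\eqref{trunc}, this shows that
$$a_0+\dots+a_n\to\int_s^t\la v_r,(\Delta\zeta)^+\ra\,dr,\qquad
\la z_n,f\ra\to\la X_t-S_{s,t}X_s,f\ra$$
in probability, for each $f\in C_c^\infty(D)$. Take finitely many such $f_j$ with
$-1\le f_j\le\zeta$. By \eqref{leng}, the probability of the event
$$\max_j\Big(\la X_t-S_{s,t}X_s,f_j\ra-\frac\eps2\|\nabla f_j\|_2^2\Big)>\lambda$$
is at most the right-hand side of \eqref{comp}. Now let $\eps\to0$, and let the
$f_j$ exhaust a countable family which is dense in the supremum norm among these
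test functions. The maximum increases to $\Lambda(X_t-S_{s,t}X_s)$.
\end{proof}

\section{Uniqueness from a measure}\label{S5}

We come to the main result.

\begin{theo}\label{Tmain}
Suppose that Assumptions \ref{Anoise} and \ref{Apsi} hold, and let $(X^1,v^1)$,
$(X^2,v^2)$ be solutions of \eqref{PME} with the same $\nu$. For $t\le T$,
$0\le\zeta\in C_c^\infty(\cO)$ and $\lambda,\beta>0$,
\begin{equation}\label{main}
P\big(\la(X^1_t-X^2_t)^+,\zeta\ra>\lambda\big)\le e^{c_0T}\frac\beta\lambda
+P\Big(\int_0^t\la v^1_r,(\Delta\zeta)^+\ra\,dr\ge\beta\Big).
\end{equation}
Moreover $X^1$ and $X^2$ are indistinguishable in each of the following cases, the
limits being in probability and for $i=1,2$.
\begin{enumerate}[a)]
\item $\cO=\R^d$, and $R^{-d}\int_0^T\!\int_{B_R}v^i\to0$ as $R\to\infty$.
\item $\cO$ is bounded and smooth, and
$\eps^{-1}\int_0^T\!\int_{\{{\rm dist}(x,\partial\cO)<\eps\}}v^i\to0$ as $\eps\to0$.
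\item $\cO=\R^d$, and $\psi(r)=r^m$ with $0<m<1$.
\end{enumerate}
\end{theo}

\begin{rem}\label{Rmain}
\begin{enumerate}[i)]
\item The condition in a) holds if $v^i\in L^\ell([0,T]\times\R^d)$ a.s.\ for some
$1\le\ell<\infty$. It also holds if $\psi(0+)=0$ and both $X^i$ and
$v^i1_{\{X^i>1\}}$ are a.s.\ integrable. The condition in b) is a weak form of the
Dirichlet condition.
\item The condition in a) cannot be omitted. Let $\mu=0$, $d=3$, $T<1/2$,
$\psi=1_{(0,\infty)}$ and $\nu=1_{B_1}$. One solution is $X=1_{B_1}$, $v=1$.
Another is $X_t=1_{B_{r(t)}}$, $v_t=1\wedge(r(t)/|x|)$, with $r(t)^2=1-2t$.
\end{enumerate}
\end{rem}

Let $\nu$ be a finite measure on $D$. An {\bf entrance process} for $\nu$ is an
adapted process $(Z_t)_{0<t\le T}$ with values in $L^1_+(D)$ such that
$Z_t=S_{s,t}Z_s$ for $0<s<t$, and $Z_t\to\nu$ in probability as $t\to0$, for the
weak convergence of finite measures on $D$.

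\begin{prop}\label{Pent}
Two entrance processes $Z^1,Z^2$ for $\nu$ satisfy $Z^1_t=Z^2_t$ a.s.\ for every $t$.
\end{prop}

\begin{proof}
We use Section \ref{S3} with $\rho=1+G'\nu$. Apply Lemma \ref{Lupper} with
$y=Z^i_s$ and $\omega=1+G'Z^i_s$, and let $s\to0$. Since $G$ and $G'$ map weakly
convergent measures to functions converging in $L^1$, we get from \eqref{K}
\begin{equation}\label{up}
GZ^i_t\le(1+\eta_t)G\nu+C\eta_t\rho^\sigma\qquad\text{on }\{\eta_t\le\eta_*\}.
\end{equation}

Fix $t^*\in(0,T]$ and let $I=\{t^*/j:j\ge1\}$. Following \cite{YW}, let $\tilde P$
be the law of $(W,(Z^1_t)_{t\in I},(Z^2_t)_{t\in I})$ under which each $(W,Z^i)$
keeps its original law, and $Z^1,Z^2$ are conditionally independent given $W$.
Put $p_t=G(Z^1_t-Z^2_t)$. We claim that, for $a>0$ and $t\in I\setminus\{t^*\}$,
\begin{equation}\label{claim}
\tilde P\big(N(p_t)>a\big)\le C_at+P(\eta_t>\eta_*).
\end{equation}

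{\it Step 1: almost ordered data.} Let
$$y_h^i=(1+\eta_h)^{-1}(Z_h^i\wedge M_h)\,1_{\{\eta_h\le\eta'\}} .$$
The constants $M_h$ are chosen so large that $\|y^i_h-Z^i_h\|_1\to0$ in probability
as $h\to0$. By \eqref{up}, we can choose $\eta'>0$ so small that $y=y^i_h$ satisfies
\begin{equation}\label{data}
Gy\le G\nu+\beta_a\rho^\sigma\le2\rho .
\end{equation}
These are inequalities between superharmonic functions, so they hold everywhere
in $D$.

Let $y\geq0$ be bounded and satisfy \eqref{data}. Then
\begin{equation}\label{order}
Gy\le Gy'+2\beta_a\rho^\sigma
\quad\text{for all $y'\ge0$ in a weak neighbourhood of $\nu$.}
\end{equation}
Otherwise the inequality would fail at points $x_j$, for a sequence $y_j'\to\nu$.
The function $Gy$ is continuous on $\bar D$ and vanishes on $\partial D$, while
$Gy(x_j)>2\beta_a$. So we may assume that $x_j\to x\in D$. By lower semicontinuity
of the Green function and of $\rho$, we would get
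$Gy(x)\ge G\nu(x)+2\beta_a\rho^\sigma(x)$, contradicting \eqref{data}.

{\it Step 2: translation in time.} Let $y$, $y'$ and $w$ be independent, with the
laws of $y_h^1$, $y_{h'}^2$ and $W$. Let $\Gamma_{h,h'}$ be the law of
$(G\Phi_t(y,w),G\Phi_t(y',w))$ on $L^1(D)^2$, and let $U$ be the open set
$\{(p^1,p^2):N(p^1-p^2)>a\}$. Since $y^2_{h'}\to\nu$ in probability, \eqref{order}
and Theorem \ref{Tpot} ii) give, for each $h$,
\begin{equation}\label{Gam}
\limsup_{h'\to0}\Gamma_{h,h'}(U)\le C_at+P(\eta_t>\eta_*).
\end{equation}

We identify the limit of these laws. For $g$ bounded and continuous on $L^1(D)$,
let $g_h^i(w)$ be the integral of $g(G\Phi_t(\cdot,w))$ with respect to the law of
$y_h^i$. If $\chi$ is a bounded continuous function of the Brownian paths,
Proposition \ref{Pflow} gives
$$E\big(g_h^i(W)\chi(W)\big)=E\big(g(GS_{h,h+t}y_h^i)\,\chi(\theta_hW)\big)
\longrightarrow E\big(g(GZ_t^i)\chi(W)\big)$$
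as $h\to0$. Thus $g_h^i(W)\to E(g(GZ_t^i)|W)$ weakly in $L^2$. For two such
functions $g,\hat g$ we have
$\Gamma_{h,h'}(g\otimes\hat g)=E(g_h^1(W)\hat g_{h'}^2(W))$. Hence, if first
$h'\to0$ and then $h\to0$, the laws $\Gamma_{h,h'}$ converge weakly to the law of
$(GZ^1_t,GZ^2_t)$ under $\tilde P$. Since $U$ is open, \eqref{Gam} implies
\eqref{claim}.

{\it Step 3: conclusion.} The definition of $\tilde P$ is symmetric in $Z^1,Z^2$,
so \eqref{claim} also holds for $-p_t$. As $a$ is arbitrary,
$N(p_t)+N(-p_t)\to0$ in $\tilde P$-probability when $t\to0$ in $I$.

The conditional law of $Z^i_t$ given $W$ depends only on $W|_{[0,t]}$. Under
$\tilde P$, therefore, $(Z^1_t,Z^2_t)$ is independent of $\theta_tW$. Moreover
$Z^i_{t^*}=\Phi_{t^*-t}(Z^i_t,\theta_tW)$. Theorem \ref{Tpot} i) yields
$$\tilde E\big(1\wedge\|p_{t^*}\|_1\big)
\le\tilde E\Big(1\wedge C\big(N(p_t)+N(-p_t)\big)^{1/q}\Big)\longrightarrow0 .$$
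So $Z^1_{t^*}=Z^2_{t^*}$ under $\tilde P$. These variables are conditionally
independent, hence their conditional laws given $W$ are one and the same Dirac
mass. They are thus equal on the original space as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Choose $D$ with ${\rm supp}\,\zeta\subset D$, $\bar D\subset\cO$ and
$\nu(\partial D)=0$. Let $(X,v)$ be either solution. For good times $s'<s<t$,
Theorem \ref{Tcomp} gives
$$S_{s',t}X_{s'}=S_{s,t}S_{s',s}X_{s'}\le S_{s,t}X_s\le X_t .$$
So, along a sequence of good times $s\downarrow0$, the functions $S_{s,t}X_s$
decrease to a limit $Z_t\le X_t$. By Proposition \ref{Pflow}, $Z_t=S_{r,t}Z_r$ for
$0<r<t$. Inequality \eqref{comp} holds with $Z_t$ in place of $S_{s,t}X_s$, for
every nonnegative test function in $D$. Letting $t\to0$ in it, we see that
$Z_t\to\nu$ vaguely in $D$, in probability. The convergence is weak, because
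$\|Z_t\|_1\le X_t(\bar D)$ and $\limsup_{t\to0}X_t(\bar D)\le\nu(D)$. Thus $Z$ is an
entrance process for $\nu|_D$.

By Proposition \ref{Pent}, $Z$ is the same for $X^1$ and $X^2$. Hence
$(X^1_t-X^2_t)^+\le X^1_t-Z_t$ on $D$, and \eqref{main} follows. In the three cases
it suffices, by symmetry and continuity of the paths, to show that
$X^1_t\le X^2_t$ a.s.

a) Let $\vartheta$ be smooth, radial, positive in $B_1$, zero outside, and of
integral one. For $R>1$ put $\vartheta_R=R^{-d}\vartheta(\cdot/R)$, and let
$\zeta_R$ be the radial solution of $\Delta\zeta_R=\vartheta_R-\vartheta$ which
vanishes outside $B_R$. Its radial derivative at $r$ is a negative constant times
$r^{1-d}\int_{r/R<|x|<r}\vartheta$. So $\zeta_R$ is positive in $B_R$ and increases
with $R$. Since $(\Delta\zeta_R)^+\le\vartheta_R$, it remains to let $R\to\infty$
and then $\beta\to0$ in \eqref{main}.

b) Let $-\Delta\varphi=1$ in $\cO$, with $\varphi=0$ on $\partial\cO$. Then
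$\varphi$ is comparable to the distance to $\partial\cO$. Let $\chi$ be smooth and
convex, with $\chi=0$ on $[0,1]$ and $\chi'=1$ on $[2,\infty)$. The functions
$\zeta_\eps=\eps\chi(\varphi/\eps)$ increase to $\varphi$ as $\eps\downarrow0$, and
$(\Delta\zeta_\eps)^+\le C\eps^{-1}1_{\{\varphi<2\eps\}}$. We conclude as in a).

c) We use the test functions of \cite{HP}. Let $D\supset\bar B_{2R}$, let $s$ be
good for $X=X^1$, and put $U_t=X_t-S_{s,t}X_s\ge0$. The processes
$S_{s,\cdot}(X_s\wedge M)$ solve the equation in $D$ by Proposition \ref{Pflow} iv),
and are dominated by $X$. Letting $M\to\infty$, we obtain in the weak sense in $D$
$$dU=\Delta w\,dt+U\,d\mu,\qquad U_s=0,\qquad0\le w=X^m-(X-U)^m\le U^m .$$
Take $0\le\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, an integer
$\ell\ge2/(1-m)$, and $\varphi=R^{-d}\chi(\cdot/R)^\ell$. By H\"older's and Young's
inequalities, with constants independent of $R$, $D$ and $s$,
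$$\la w,\Delta\varphi\ra\le CR^{-2}\la U,\varphi\ra^m
\le\la U,\varphi\ra+CR^{-2/(1-m)} .$$
Localization and Gronwall's lemma give $E\la U_t,\varphi\ra\le CR^{-2/(1-m)}$. By
Jensen's inequality, $E\la w_t,\vartheta_R\ra\le CR^{-2m/(1-m)}$ for a.e.\ $t$.
Testing now with $\zeta_R$, we get $E\la U_t,\zeta_R\ra\le CR^{-2m/(1-m)}$. Letting
$s\to0$ gives the same bound for $E\la(X_t^1-X_t^2)^+,\zeta_R\ra$. Finally let
$R\to\infty$.
\end{proof}

\section{Existence}\label{S6}

We close by showing that the uniqueness class of Theorem \ref{Tmain} a) contains a
solution for the usual nonlinearities.

\begin{theo}\label{Tex}
Suppose in addition that $\sum_{i\ge0}\sup|e^i|^2<\infty$ and $\psi(0+)=0$. Suppose
that, for some $m>(1-2/d)^+$ and $c,r_0>0$, the function $\psi(r)-cr^m$ is
nondecreasing and $\psi(r)/r^m$ is bounded on $[r_0,\infty)$. Then, for every
finite measure $\nu$ on $\cO=\R^d$, equation \eqref{PME} has a solution satisfying
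the condition of Theorem \ref{Tmain} a). For $1<\ell<\infty$ and $0<t\le T$,
\begin{equation}\label{smooth}
E\int X_t^\ell\,dx\le C\,t^{-(\ell-1)/\alpha},\qquad\alpha=m-1+2/d .
\end{equation}
\end{theo}

\begin{rem}
This covers $\psi(r)=r^m$, the Stefan nonlinearity $(r-1)^+$ and the Zhang
nonlinearity $r1_{\{r>1\}}$. The bound on $m$ is the classical one for the
existence of a fundamental solution when $\mu=0$, see \cite{BF}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{Tex}]
{\it Step 1: smoothing.} We first prove \eqref{smooth} for $S_{0,t}y$, where $y$ is
bounded and $\|y\|_1\le\nu(\R^d)$, with $C$ independent of $y$ and $D$. Let
$b=(\ell+m-1)/2$ and $I(Y)=\|\nabla(Y^b-r_0^b)^+\|_2^2$. Test \eqref{scheme} with
$Y_{k+1}^{\ell-1}$, after the usual regularization of $\psi$. For
$a_k=E\|Y_k\|_\ell^\ell$ this gives
$$a_{k+1}+c'\tau\,EI(Y_{k+1})\le e^{C\tau}a_k .$$
By the Gagliardo--Nirenberg inequality, for some $\gamma'>0$,
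$$\|Y\|_\ell^\ell\le C\|Y\|_1+C\|Y\|_1^{\gamma'}I(Y)^\gamma,\qquad
\gamma=\frac{\ell-1}{\ell-1+\alpha}<1 .$$
All moments of $\|Y_k\|_1$ are bounded. Indeed
$\|Y_{k+1}\|_1\le\la Y_k,1+\xi_k\ra$, and one applies Jensen's inequality together
with $\sup_xE(1+\xi_k(x))^j\le e^{C_j\tau}$. H\"older's inequality now gives
$a_{k+1}+c''\tau a_{k+1}^{1/\gamma}\le e^{C\tau}a_k+C\tau$. Comparison with the
corresponding differential equation yields
$\limsup_na_n\le Ct^{-\gamma/(1-\gamma)}$, which is \eqref{smooth}.

The right-hand side of \eqref{smooth} is integrable in $t$ for some $\ell>m\vee1$.
So, for some $\eps>0$, the solutions $S_{0,\cdot}y$ and their fluxes are bounded in
$L^{1+\eps}(\Omega\times[0,T]\times K)$ for each compact $K$, uniformly in $y$
and $D$.

{\it Step 2: a bounded domain.} Let bounded functions $y_j\geq0$ of mass $\nu(D)$
converge weakly to $\nu|_D$, and put $Y^j_t=S_{0,t}y_j$. By Step 1 and the equation,
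\begin{equation}\label{trace}
\lim_{t\to0}\,\sup_jE|\la Y^j_t-y_j,\varphi\ra|=0
\quad\text{for }\varphi\in C_c^\infty(D),\qquad E\|Y_t^j\|_1\le e^{c_0t}\nu(D).
\end{equation}
For each $t>0$, the laws of $Y_t^j$ are tight in $H^{-1}(D)$. Take two
subsequences, and pass to a joint limit in law, together with $W$, at a countable
dense set of times. The limits satisfy \eqref{smooth}, and their past is
independent of the future increments of $W$. The estimate in Proposition
\ref{Pflow} iv) preserves the relation $Y_t=\Phi_{t-s}(Y_s,\theta_sW)$, which then
defines the limits at all times. By \eqref{trace}, both are entrance processes for
$\nu|_D$, so they agree by Proposition \ref{Pent}.

By the criterion of \cite{GK}, $Y_t^j$ therefore converges in probability, in
$H^{-1}(D)$, on the original space. The limit $Z^D$ is an entrance process
satisfying \eqref{smooth}. It solves the equation on every interval $[s,T]$, $s>0$,
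by Proposition \ref{Pflow} iv), with a flux $u^D$ which it determines. Since $u^D$
is integrable up to $t=0$, we may let $s\to0$. Thus a version of $(Z^D,u^D)$ solves
\eqref{PME} in $D$.

{\it Step 3: the whole space.} Let $D$ run through balls increasing to $\R^d$, whose
boundaries are $\nu$-null. The proof of Theorem \ref{Tmain} shows that a solution in
a larger ball dominates $Z^D$. So $Z^D$ increases to a limit $X$, which satisfies
\eqref{smooth} and whose total mass has bounded moments. Along a subsequence, $u^D$
converges weakly to some $v$ in each $L^{1+\eps}(\Omega\times[0,T]\times K)$. The
pointwise limit points of $u^D$ lie in the interval $\psi(X)$, hence $v\in\psi(X)$.
The weak formulation passes to the limit and provides a vaguely continuous version
of $X$. Finally, $X$ and $v1_{\{X>1\}}\le CX^{m\vee1}$ are integrable, so Remark
\ref{Rmain} i) applies.
\end{proof}

\begin{thebibliography}{99}

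\bibitem{BDR} V.~Barbu, G.~Da Prato, M.~R\"ockner.
{\it Stochastic Porous Media Equations}. Lecture Notes in Math.\ 2163, Springer, 2016.

\bibitem{BR} V.~Barbu, M.~R\"ockner. On a random scaled porous media equation.
{\it J.\ Differential Equations} 251 (2011), 2494--2514.

\bibitem{BRR1} V.~Barbu, M.~R\"ockner, F.~Russo. Stochastic porous media equations in
$\R^d$. {\it J.\ Math.\ Pures Appl.} 103 (2015), 1024--1052.

\bibitem{BRR2} V.~Barbu, M.~R\"ockner, F.~Russo. Doubly probabilistic representation
for the stochastic porous media type equation.
{\it Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.} 53 (2017), 2043--2073.

\bibitem{BlRR} Ph.~Blanchard, M.~R\"ockner, F.~Russo. Probabilistic representation for
solutions of an irregular porous media type equation.
{\it Ann.\ Probab.} 38 (2010), 1870--1900.

\bibitem{BC} H.~Brezis, M.~G.~Crandall. Uniqueness of solutions of the initial-value
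problem for $u_t-\Delta\varphi(u)=0$. {\it J.\ Math.\ Pures Appl.} 58 (1979), 153--163.

\bibitem{BF} H.~Brezis, A.~Friedman. Nonlinear parabolic equations involving measures
as initial conditions. {\it J.\ Math.\ Pures Appl.} 62 (1983), 73--97.

\bibitem{BS} H.~Brezis, W.~A.~Strauss. Semi-linear second-order elliptic equations in
$L^1$. {\it J.\ Math.\ Soc.\ Japan} 25 (1973), 565--590.

\bibitem{DK1} B.~E.~J.~Dahlberg, C.~E.~Kenig. Non-negative solutions of the porous
medium equation. {\it Comm.\ Partial Differential Equations} 9 (1984), 409--437.

\bibitem{DK2} B.~E.~J.~Dahlberg, C.~E.~Kenig. Weak solutions of the porous medium
equation. {\it Trans.\ Amer.\ Math.\ Soc.} 336 (1993), 711--725.

\bibitem{DGG} K.~Dareiotis, M.~Gerencs\'er, B.~Gess. Entropy solutions for stochastic
porous media equations. {\it J.\ Differential Equations} 266 (2019), 3732--3763.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport
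theory and Sobolev spaces. {\it Invent.\ Math.} 98 (1989), 511--547.

\bibitem{Fr} A.~Friedman. {\it Variational Principles and Free-Boundary Problems}.
Wiley, 1982.

\bibitem{Ge} B.~Gess. Random attractors for stochastic porous media equations perturbed
by space-time linear multiplicative noise. {\it Ann.\ Probab.} 42 (2014), 818--864.

\bibitem{GH} B.~Gess, M.~Hofmanov\'a. Well-posedness and regularity for quasilinear
degenerate parabolic-hyperbolic SPDE. {\it Ann.\ Probab.} 46 (2018), 2495--2544.

\bibitem{GW} M.~Gr\"uter, K.-O.~Widman. The Green function for uniformly elliptic
equations. {\it Manuscripta Math.} 37 (1982), 303--342.

\bibitem{GK} I.~Gy\"ongy, N.~Krylov. Existence of strong solutions for It\^o's stochastic
equations via approximations. {\it Probab.\ Theory Related Fields} 105 (1996), 143--158.

\bibitem{GM} I.~Gy\"ongy, A.~Millet. On discretization schemes for stochastic evolution
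equations. {\it Potential Anal.} 23 (2005), 99--134.

\bibitem{HP} M.~A.~Herrero, M.~Pierre. The Cauchy problem for $u_t=\Delta u^m$ when
$0<m<1$. {\it Trans.\ Amer.\ Math.\ Soc.} 291 (1985), 145--158.

\bibitem{LR} W.~Liu, M.~R\"ockner.
{\it Stochastic Partial Differential Equations: An Introduction}. Springer, 2015.

\bibitem{Pi} M.~Pierre. Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with
initial datum a measure. {\it Nonlinear Anal.} 6 (1982), 175--187.

\bibitem{RR} M.~R\"ockner, F.~Russo. Uniqueness for a class of stochastic Fokker--Planck
and porous media equations. {\it J.\ Evol.\ Equ.} 17 (2017), 1049--1062.

\bibitem{YW} T.~Yamada, S.~Watanabe. On the uniqueness of solutions of stochastic
differential equations. {\it J.\ Math.\ Kyoto Univ.} 11 (1971), 155--167.

\end{thebibliography}

\end{document}
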